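\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vm}{v_{\max}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{The sharp rate in the Hamilton-Jacobi limit of kinetic\\ reaction-transport equations with general collision kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study kinetic reaction-transport equations of KPP type with bounded velocities, in any dimension. Bouin and Caillerie obtained their Hamilton-Jacobi limit, without a rate, for the BGK operator in a homogeneous medium. We prove this limit for bounded collision kernels, which may also be periodic in space, with no assumption on the spectral problem. We determine the exact order of the error for Lipschitz data. It is $\eps\Lambda(1/\eps)$, where $\Lambda$ is an explicit function of the velocity distribution, and it reduces to $\eps|\ln\eps|$ when this distribution degenerates at most polynomially. We then locate the front within a distance $O(\Lambda(t))$ of the Freidlin-G\"artner shape. For some smooth velocity distributions, the front lags by a power of $t$ instead of a logarithm.
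\end{abstract}
\noindent{\bf AMS Class. No:} 35Q92, 45K05, 35F21, 35B27

\section{Introduction}

\subsection*{The model.}

This paper deals with the large scale behaviour of the equation
\begin{equation}\label{eq:main}
\partial_t f+v\cdot\nabla_x f=M(v)\int_V k(x,v,v')f(t,x,v')\,dv'-\Sigma(x,v)f+r(x)\rho\,\big(M(v)-f\big),
\end{equation}
set on $\R_+\times\R^n\times V$, where
\[
\rho(t,x)=\int_V f(t,x,v)\,dv,\qquad \Sigma(x,v)=\int_V k(x,v,v')M(v')\,dv'.
\]
The unknown $f$ is the density of a population that runs, tumbles and reproduces. The formula for $\Sigma$ says that $M$ is a steady state. We call \emph{BGK case} the case where $k\equiv1$ and $r$ is constant. Our standing assumptions are the following.
\begin{itemize}
\item[{\bf(H0)}] $M\in L^1(\R^n)$ is a probability density, and its support $V$ is compact.
\item[{\bf(H1)}] The kernel $k\ge0$ is bounded and Borel, and $0<r_-\le r\le r_+$. Both $k$ and $r$ are $\mathbb Z^n$-periodic and Lipschitz in $x$, uniformly in the velocities. The function $\Sigma$ is Lipschitz in $(x,v)$.
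\item[{\bf(H2)}] At least one of the following holds:
\begin{itemize}
\item[(a)] $k$ and $r$ do not depend on $x$;
\item[(b)] there are $c,\alpha>0$ such that $\int_{B(w,\delta)}M\ge c\,\delta^\alpha$ for all $w\in V$ and $\delta\in(0,1]$.
\end{itemize}
\end{itemize}
In a homogeneous medium, every compactly supported $M$ is thus allowed. The kernel may vanish, and it need not be symmetric or continuous in the velocities. We write
\[
\langle g\rangle=\int_V gM\,dv,\qquad \vm=\max_{v\in V}|v|,\qquad \mu(p)=\max_{v\in V}v\cdot p,\qquad b=k+r,\qquad \bar b=\sup b .
\]
We work with $u=f/M$, for which $\rho=\langle u\rangle$ and
\begin{equation}\label{eq:u}
\partial_t u+v\cdot\nabla_x u+\Sigma u=\int_V b(x,v,v')u(t,x,v')M(v')\,dv'-r\rho u,\qquad u|_{t=0}=u_0\in[0,1].
\end{equation}
Solutions are bounded Borel functions that satisfy \eqref{eq:u} in integral form along every characteristic.

\subsection*{Earlier works and related topics}

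In the one-dimensional BGK case, travelling waves were constructed by Bouin, Calvez and Nadin \cite{BCN}. The geometric optics approach of Freidlin \cite{Fr} and of Evans and Souganidis \cite{ES} was brought to kinetic equations by Bouin and Calvez \cite{BCa}. Bouin \cite{Bo} included the reaction and treated a large class of operators, assuming that a spectral problem in $v$ always has a positive $L^1$ eigenfunction. Caillerie \cite{Ca1} showed that this assumption already fails for the BGK operator, whose eigenvectors may have a singular part.

The work closest to ours is that of Bouin and Caillerie \cite{BC}. They proved the Hamilton-Jacobi limit with reaction in the BGK case, in any dimension, and deduced the spreading speeds. They left open the case of operators $P(f)-\Sigma f$ with $P$ positive. Related limits have been obtained for unbounded velocities \cite{BCGN}, force fields \cite{Ca2} and nonlocal turning kernels \cite{LP}. We do not know of any rate of convergence for the limit in \cite{BC}, nor of an estimate of the front position better than $o(t)$.

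Rates are known for other equations. Tran and Yu \cite{TY} obtained the optimal rate in the periodic homogenization of convex first order equations, by cutting curves with a lemma of Burago \cite{Bu}. Liu, Tran and Yu \cite{LTY} recently obtained the sharp rate $\eps|\ln\eps|$ for viscous quadratic equations. Their problem is linear after a Hopf-Cole transformation, and they use a Doob transform by the principal eigenfunction. Our problem remains nonlinear and may have no such eigenfunction. For the Fisher-KPP equation, the front is known to lag logarithmically \cite{Br}, also in periodic media \cite{HNRR,Sh}.

\subsection*{The Hamilton-Jacobi limit}

Let $\varphi_0\ge0$ be a function on $\R^n\times V$. For $\eps\in(0,1]$, we solve \eqref{eq:u} with $u_0(x,v)=e^{-\varphi_0(\eps x,v)/\eps}$ and we define the phase
\[
\varphi^\eps(t,x,v)=-\eps\ln u\big(t/\eps,x/\eps,v\big).
\]
The function $e^{-p\cdot x}\psi(t,x,v)$ solves the linearization of \eqref{eq:u} at $0$ when $\partial_t\psi=\mathcal L_p\psi$, where
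\[
\mathcal L_p\psi=-v\cdot\nabla_x\psi+(v\cdot p-\Sigma)\psi+\int_V b(x,v,v')\psi(x,v')M(v')\,dv'.
\]
Since $\mathcal L_p$ may have no principal eigenfunction, we define the Hamiltonian as a growth rate.

\begin{defi}
The Hamiltonian and the Lagrangian are
\[
H(p)=\lim_{t\to\infty}\frac1t\ln\,\sup_{x,v}\,(e^{t\mathcal L_p}1)(x,v),\qquad L(q)=\sup_{p\in\R^n}\big(p\cdot q-H(p)\big).
\]
The error function attached to $M$ is
\[
\Lambda(t)=1+\max_{w\in V}\Big(-\ln\int_V e^{-t|v-w|}M(v)\,dv\Big),\qquad t\ge0 .
\]
\end{defi}

We will see that $c\ln(2+t)\le\Lambda(t)=o(t)$ for every $M$, and that $\Lambda(t)\le C\ln(2+t)$ under (H2b). Here is the main result.

\begin{thm}\label{thm:HJ}
Assume (H0), (H1) and (H2), and set
\begin{equation}\label{eq:HL}
\varphi^0(t,x)=\max\Big\{0,\ \min_{q\in\R^n}\Big(\min_{v\in V}\varphi_0(x-tq,v)+tL(q)\Big)\Big\}.
\end{equation}
\begin{enumerate}
\item[(i)] If $\varphi_0$ is $R$-Lipschitz, then for all $\eps\in(0,1]$ and all $t\ge\eps$,
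\begin{equation}\label{eq:rate}
\sup_{x\in\R^n,\,v\in V}\big|\varphi^\eps(t,x,v)-\varphi^0(t,x)\big|\le C\,\eps\,\Lambda\Big(\frac{1+t}{\eps}\Big),
\end{equation}
where $C$ depends only on $n,M,k,r$ and $R$. The function $\varphi^0$ is the viscosity solution of
\begin{equation}\label{eq:HJ}
\min\big\{\partial_t\varphi^0+H(\nabla_x\varphi^0),\ \varphi^0\big\}=0,\qquad \varphi^0(0,x)=\min_{v\in V}\varphi_0(x,v).
\end{equation}
\item[(ii)] This rate is optimal for every admissible $(M,k,r)$. For each $\eps\in(0,1]$, there is a bounded $1$-Lipschitz datum $\varphi_0$ such that
\[
\sup_{x,v}\big(\varphi^\eps(1,x,v)-\varphi^0(1,x)\big)\ge\eps\Lambda(1/\eps)-C\eps .
\]
\item[(iii)] If $\varphi_0$ is only continuous, then $\varphi^\eps\to\varphi^0$ locally uniformly on $(0,\infty)\times\R^n\times V$.
\end{enumerate}
\end{thm}

In the BGK case, \eqref{eq:HJ} is the equation found in \cite{BC} (see Example \ref{ex:BGK}), and (iii) is the convergence stated in \cite[Theorem 1.3]{BC}. Parts (i) and (ii) are new even in that case. The theorem also answers the question of \cite{BC} for integral operators $P$ whose kernel is bounded by a multiple of $M(v)$, with Lipschitz $\Sigma$. Diffusion in velocity, which is considered in \cite{Bo}, is not covered.

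The proof uses neither correctors nor half-relaxed limits. A Harnack inequality shows that trajectories can be cut and glued back in another order at the cost of a factor $e^{C\Lambda(t)}$. Exchanging pieces between two trajectories then shows that a smoothed fundamental solution is almost log-concave. This step adapts the curve cutting of \cite{Bu,TY} to measures on paths. The nonlinearity is handled with Freidlin's implicit Feynman-Kac formula \cite{Fr} and a cyclic shift of the trajectory, a classical device for branching random walks (see for instance \cite{AR}).

\subsection*{Spreading of planar and compactly supported initial data}

For $e\in\mathbb S^{n-1}$, let $c^*(e)=\inf_{\lambda>0}H(\lambda e)/\lambda$. The Freidlin-G\"artner shape is
\[
W=\{L\le0\}=\{q\in\R^n:\ q\cdot e\le c^*(e)\ \text{ for all }e\in\mathbb S^{n-1}\}.
\]
We denote by $\mathrm{sd}(\cdot,A)$ the signed distance to a set $A$, counted negatively inside $A$.

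\begin{thm}\label{thm:front}
Assume (H0), (H1), (H2) and $\inf\Sigma>0$. Let $S\subset\R^n$ be nonempty. Suppose that $u_0(x,v)=0$ for $x\notin S$, and that $\inf_{y\in S}\int_{B(y,\ell)}\rho(0,x)\,dx>0$ for some $\ell>0$. Set $d(t,x)=\inf_{y\in S}\mathrm{sd}(x-y,tW)$. There are $C,c>0$ such that, for all $t\ge1$, $x\in\R^n$ and $v\in V$,
\[
u(t,x,v)\le e^{C\Lambda(t)-c\,d(t,x)},\qquad 1-u(t,x,v)\le e^{C\Lambda(t)+c\,d(t,x)} .
\]
\end{thm}

Taking for $S$ a slab or a ball, the precision $o(t)$ of \cite[Propositions 1.5 and 1.6]{BC} becomes $O(\Lambda(t))$, hence $O(\ln t)$ under (H2b). The last result shows that this order cannot be improved in general.

\begin{prop}\label{prop:delay}
Consider the BGK case. Let $e\in\mathbb S^{n-1}$ and $u_0\le Ae^{-R|x|}$, with $A>0$ and $R$ large enough. There is $c>0$ such that, for large $t$,
\[
\rho(t,x)\le e^{-c\,\omega(t)}\qquad\text{whenever}\quad x\cdot e\ge c^*(e)t-c\,\omega(t),
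\]
in each of the following situations.
\begin{enumerate}
\item[(i)] $M$ and $r$ are arbitrary, and $\omega(t)=\ln t$.
\item[(ii)] $V$ is the unit ball, $M$ is proportional to $\exp\big(-(1-|v|^2)^{-\beta/(1-\beta)}\big)$ with $\beta\in(0,1)$, $r$ is large enough, and $\omega(t)=t^\beta$. For this $M$, the function $\Lambda(t)$ is of order $t^\beta$.
\end{enumerate}
\end{prop}

For compactly supported data in the BGK case, the lag is therefore of exact order $\ln t$ under (H2b), and of exact order $t^\beta$ in situation (ii). We do not identify the constant in front. Applied to $\varphi_0=R|x|$, at a point of $W$ where $x\cdot e=c^*(e)$, the proposition also shows that in these two cases the rate \eqref{eq:rate} is attained by a fixed datum that does not depend on $v$. Situation (ii) is a kinetic counterpart of branching random walks outside the boundary case, studied by Barral, Hu and Madaule \cite{BHM} and, for stretched exponential tails, by Chen and Hou \cite{CH}.

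Section \ref{sec:HJ} contains the proof of Theorem \ref{thm:HJ}. Theorem \ref{thm:front} and Proposition \ref{prop:delay} are proved in Section \ref{sec:spread}.

\section{The Hamilton-Jacobi limit}\label{sec:HJ}

In this section, the constants $C,c>0$ depend only on $n,M,k,r$ and on the parameter $R$ or $\ell$ of the statement at hand. We write $A\approx B$ when $e^{-C\Lambda(t)}B\le A\le e^{C\Lambda(t)}B$.

\subsection{Preliminaries}

The function $\Lambda\ge1$ is nondecreasing and satisfies
\begin{equation}\label{eq:Lambda}
\Lambda(Kt)\le K\Lambda(t)\ \text{ for }K\ge1,\qquad \ln(2+t)\le C\Lambda(t),\qquad \Lambda(t)=o(t).
\end{equation}
The first property follows from Jensen's inequality. For the second, integrate over $w\in V$ to get $|V|e^{1-\Lambda(t)}\le\int_V\langle e^{-t|\cdot-w|}\rangle\,dw\le Ct^{-n}$. For the third, note that $m(\delta)=\inf_{w\in V}\int_{B(w,\delta)}M$ is positive by (H0), and that $\Lambda(t)\le1+t\delta-\ln m(\delta)$. Under (H2b), the choice $\delta=1/(1+t)$ gives $\Lambda(t)\le C\ln(2+t)$. By \eqref{eq:Lambda}, powers of $1+t$ are absorbed in $e^{C\Lambda(t)}$.

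After adding $(\sup\Sigma+r_+)u$ to both sides, \eqref{eq:u} becomes a damped transport equation whose source is Lipschitz and nondecreasing in $u\in[0,1]$. Picard iteration and Gronwall's lemma give a unique solution, with values in $[0,1]$, and a comparison principle in cones of slope $\vm$. Moreover, $\theta u$ is a subsolution whenever $u$ is a solution and $\theta\in[0,1]$.

We now describe the trajectories. Let $z=(x,v)$. Given times $0<t_1<\dots<t_N<t$ and velocities $v_0=v,v_1,\dots,v_N$, let $\xi$ be the step function that starts at $v_0$ and jumps to $v_j$ at time $t_j$, and let $X_s=\int_0^s\xi$. We define a positive measure on such paths by
\begin{equation}\label{eq:dyson}
\E^z_t[F]=\sum_{N\ge0}\int F\,e^{-\int_0^t\Sigma(x-X_s,\xi_s)ds}\prod_{j=1}^N b(x-X_{t_j},v_{j-1},v_j)M(v_j)\,dv_j\,dt_j .
\end{equation}
It has the Markov property: integrating against $\E^z_{s+t}$ amounts to integrating the path on $[0,s]$ against $\E^z_s$, and its later increments against $\E_t^{(x-X_s,\xi_s)}$. Iterating Duhamel's formula in \eqref{eq:u}, with $r\rho$ seen as a given absorption, we obtain
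\begin{equation}\label{eq:FK}
u(t,x,v)=\E^{(x,v)}_t\Big[u_0(x-X_t,\xi_t)\exp\Big(-\int_0^t(r\rho)(t-s,x-X_s)\,ds\Big)\Big].
\end{equation}
Without the exponential factor, this formula solves the linearized equation. Since $\int bM\,dv'-\Sigma=r$, we deduce that $e^{r_-t}\le\E^z_t[1]\le e^{r_+t}$.

\subsection{A Harnack inequality on paths}

We begin with a minorization of Doeblin type.

\begin{lem}\label{lem:doeblin}
For every $\ell>0$, there are $T\ge1$, $v_*\in V$ and $c>0$ such that, for all $z$ and all Borel $g\ge0$,
\[
\E^z_T[g(X_T,\xi_T)]\ge c\int_{B(Tv_*,\ell)}\langle g(y,\cdot)\rangle\,dy .
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:doeblin}]
Let $A\subset V$ be a set of positive measure on which $M$ is bounded below, let $v_*$ be a density point of $A$, and let $A_0=A-v_*$. Choose $\eta>0$ such that $|B(0,2\eta)\setminus\tau A_0|\le\frac14|B(0,\eta)|$ for all $\tau\in[1,3]$. Then
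\[
|\tau A_0\cap(y-\tau'A_0)|\ge\tfrac12|B(0,\eta)|\qquad\text{for }|y|\le\eta\text{ and }\tau,\tau'\in[1,3].
\]
Hence, if $v_1,v_2,\dots$ are independent with law $M$, the density of $\tau(v_1-v_*)+\tau'(v_2-v_*)$ is bounded below on $B(0,\eta)$. By convolution, the density of $\sum_{j=1}^{2m}\tau_j(v_j-v_*)$ is bounded below on $B(0,m\eta/2)$, uniformly in $\tau_j\in[1,3]$.

Fix $m$ with $m\eta/2\ge\ell+4\vm$, and let $T=4m+1$. In \eqref{eq:dyson}, keep only the paths with $N=2m+1$ and $t_j\in(2j-2,2j-1)$. Their weight is bounded below, because $b\ge r_-$. The durations $\tau_j=t_{j+1}-t_j$ lie in $[1,3]$. Finally, $X_T-Tv_*$ differs from the sum above by a vector of norm at most $4\vm$, which does not depend on $v_1,\dots,v_{2m}$. We conclude by integrating in these $2m$ velocities first.
\end{proof}

Let $\F_t(R)$ be the set of functionals $F>0$ on $C([0,t];\R^n)$ such that
\[
|\ln F(X)-\ln F(X')|\le R\sup_{s\le t}|X_s-X'_s| .
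\]

\begin{prop}\label{prop:harnack}
Let $t\ge0$, $F\in\F_t(R)$ and $U(z)=\E^z_t[F(X)]$. Then
\begin{equation}\label{eq:harnack}
\int_{[0,1]^n}\langle U(x,\cdot)\rangle\,dx\le C\inf U,\qquad \sup U\le e^{C\Lambda(t)}\inf U .
\end{equation}
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:harnack}]
Take $T$ from Lemma \ref{lem:doeblin}, with $\ell=\sqrt n$. For a path on $[0,t+T]$, the paths $(X_s)_{s\le t}$ and $(X_{T+s}-X_T)_{s\le t}$ are at distance at most $2\vm T$. The Markov property, used at time $t$ and then at time $T$, gives
\[
e^{r_+T}U(z)\ge\E^z_{t+T}\big[F(X|_{[0,t]})\big]\ge e^{-2R\vm T}\,\E^z_T\big[U(x-X_T,\xi_T)\big].
\]
As $U$ is periodic in $x$, Lemma \ref{lem:doeblin} yields the first inequality.

It remains to bound any value $U(y,w)$ by the average of $U$. We compare the series \eqref{eq:dyson} for $U(x,v)$ and $U(y,w)$ term by term, with the same $(t_j,v_j)_{j\ge1}$. The two paths $X$ are at distance at most $t|v-w|$, and the ratio of the factors $b$ with $j=1$ is at least $r_-/\bar b$.

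\medskip
{\bf \# First case: (H2a) holds.} Here $U$ does not depend on $x$. The factors with $j\ge2$ coincide, and the integrals of $\Sigma$ differ by at most $Ct|v-w|$. Thus $U(v)\ge ce^{-Ct|v-w|}U(w)$. Integrating against $M$ and using \eqref{eq:Lambda}, we get $\langle U\rangle\ge e^{-C\Lambda(t)}U(w)$.

\medskip
{\bf \# Second case: (H2b) holds.} Let $\delta=1/(1+t)$, $|x-y|\le\delta$ and $|v-w|\le\delta^2$. The positions along the two paths differ by at most $2\delta$. Hence $\ln F$ and the integral of $\Sigma$ change by at most $C$, and each $\ln b$ with $j\ge2$ changes by at most $C\delta$. For fixed $K$, the terms with $N\le K(1+t)$ are therefore comparable up to a constant.

The values of $F$ on any two paths have ratio at most $e^{2R\vm t}$, and the total mass is at least $1$. So the terms of $U(y,w)$ with $N>K(1+t)$ add up to at most
\[
e^{2R\vm t}\,U(y,w)\sum_{N>K(1+t)}\frac{(\bar bt)^N}{N!}\le e^{(2R\vm+3\bar b)t-K(1+t)}\,U(y,w)\le\tfrac12U(y,w)
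\]
if $K$ is large. Thus $U(x,v)\ge cU(y,w)$. By (H2b), the average of $U$ is at least $c\,\delta^{n+2\alpha}U(y,w)$, and we conclude with \eqref{eq:Lambda}.
\end{proof}

Fix a reference state $z_0$ and write $\E_t=\E_t^{z_0}$. Given a subdivision $\mathbf s=(0=s_0\le\dots\le s_m=t)$, let $\E_{\mathbf s}$ be the image of the product measure $\bigotimes_{j}\E_{s_{j+1}-s_j}$ under concatenation of the increments.

\begin{lem}\label{lem:cut}
If $m\le n+1$ and $F\in\F_t(R)$, then $\E^z_t[F]\approx\E_{\mathbf s}[F]$ for all $z$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:cut}]
Use the Markov property at time $s_{m-1}$. When the earlier path is frozen, $F$ belongs to $\F_{t-s_{m-1}}(R)$ as a function of the last piece. By \eqref{eq:harnack}, we may start this piece from $z_0$ at the cost of a factor $e^{\pm C\Lambda(t)}$. Integrating it out leaves an element of $\F_{s_{m-1}}(R)$, and we iterate.
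\end{proof}

\subsection{The spectral problem}

Let $Z_t(p,z)=(e^{t\mathcal L_p}1)(z)=\E^z_t[e^{p\cdot X_t}]$. We call a Borel function $\psi(v)$ \emph{admissible} if $0<\inf\psi\le\sup\psi<\infty$.

\begin{prop}\label{prop:H}
The function $H$ is well defined and convex, with $H(0)\ge r_-$ and $\mu(p)-\sup\Sigma\le H(p)\le\mu(p)+r_+$. For $|p|\le R$ and $t\ge0$,
\begin{equation}\label{eq:Z}
Z_t(p,z)\approx e^{tH(p)},\qquad \int_{[0,1]^n}\langle Z_t(p,x,\cdot)\rangle\,dx\le Ce^{tH(p)} .
\end{equation}
If $\mathcal L_p\psi\le h\psi$ everywhere for some admissible $\psi$, then $H(p)\le h$. Under (H2a), $H(p)$ is the infimum of such $h$.
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:H}]
By the Markov property, $\sup_zZ_t$ is submultiplicative in $t$ and $\inf_zZ_t$ is supermultiplicative. So $H(p)$ exists and $\inf_zZ_t\le e^{tH(p)}\le\sup_zZ_t$. Then \eqref{eq:Z} follows from \eqref{eq:harnack}. Convexity follows from H\"older's inequality. The bounds on $H$ come from the bounds on the total mass and from the term $N=0$ in \eqref{eq:dyson}.

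If $\mathcal L_p\psi\le h\psi$, then $Z_t\le e^{ht}\psi/\inf\psi$ by comparison. Conversely, under (H2a) and for $h>H(p)$, the function $\psi=\int_0^\infty e^{-ht}Z_t\,dt$ is admissible and satisfies $h\psi-\mathcal L_p\psi=1$.
\end{proof}

It follows that $L$ is bounded on the convex hull of $V$ and infinite elsewhere, and that $\min L=-H(0)$.

\begin{example}\label{ex:BGK}
In the BGK case, $\mathcal L_p\psi\le h\psi$ reads $(1+h-v\cdot p)\psi\ge(1+r)\langle\psi\rangle$. Dividing by $1+h-v\cdot p$ and averaging, and conversely testing $\psi=(1+h-v\cdot p)^{-1}$, we find
\begin{equation}\label{eq:HBGK}
H(p)=\inf\Big\{h>\mu(p)-1:\ \Big\langle\frac{1+r}{1+h-v\cdot p}\Big\rangle\le1\Big\}.
\end{equation}
This is $(1+r)\mathcal H(p/(1+r))+r$, where $\mathcal H$ is the Hamiltonian of \cite[Definition 1.2]{BC}, both inside and outside the singular set.
\end{example}

\subsection{Lower bounds}

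We use the theorem of Hobby and Rice \cite{HR}: for every $w\in L^1([0,t];\R^n)$, there are $0=s_0\le s_1\le\dots\le s_{n+1}=t$ such that $\sum_{j=0}^n(-1)^j\int_{s_j}^{s_{j+1}}w=0$.

\begin{prop}\label{prop:convex}
For all $t>0$ and $q\in\R^n$, we have $\E_t\big[e^{-R|X_t-tq|}\big]\ge e^{-tL(q)-C\Lambda(t)}$.
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:convex}]
Let $g(y)=-\ln\E_t[e^{-R|X_t-y|}]$. This function is $R$-Lipschitz and bounded below.

\medskip
{\bf \# Step 1: $g$ is almost midpoint convex.} Let $y,y'\in\R^n$ and $\bar y=(y+y')/2$. Let $\mathcal S$ be the set of subdivisions of $[0,t]$ into $n+1$ intervals with $s_1,\dots,s_n$ integers. It has at most $(1+t)^n$ elements. Given two paths $X,X'$ and a subdivision $\mathbf s$, let $Y^{\mathbf s},\tilde Y^{\mathbf s}$ be the paths obtained by exchanging their velocities on the intervals $[s_j,s_{j+1})$ with $j$ odd. Then
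\[
Y^{\mathbf s}_t+\tilde Y^{\mathbf s}_t=X_t+X'_t,\qquad Y^{\mathbf s}_t-\tilde Y^{\mathbf s}_t=\sum_{j=0}^n(-1)^j\int_{s_j}^{s_{j+1}}(\xi-\xi').
\]
Apply the Hobby-Rice theorem to $\xi-\xi'$ and round $s_1,\dots,s_n$ down. This gives $\mathbf s\in\mathcal S$ with $|Y^{\mathbf s}_t-\tilde Y^{\mathbf s}_t|\le4n\vm$. Since $|a|+|a'|\le|a+a'|+|a-a'|$, for this $\mathbf s$ we have
\[
|Y^{\mathbf s}_t-\bar y|+|\tilde Y^{\mathbf s}_t-\bar y|\le|X_t-y|+|X'_t-y'|+4n\vm .
\]
Summing over all possible subdivisions, we obtain
\[
e^{-g(y)-g(y')}\le C\sum_{\mathbf s\in\mathcal S}(\E_t\otimes\E_t)\Big[e^{-R|Y^{\mathbf s}_t-\bar y|-R|\tilde Y^{\mathbf s}_t-\bar y|}\Big].
\]
Now fix $\mathbf s$. The integrand belongs to $\F_t(C)$ as a function of $X$, and also as a function of $X'$. By Lemma \ref{lem:cut}, we may replace $\E_t\otimes\E_t$ by $\E_{\mathbf s}\otimes\E_{\mathbf s}$. The latter measure is invariant under the exchange, which only permutes identical factors of a product. Each term of the sum is therefore $\approx\big(\E_{\mathbf s}[e^{-R|X_t-\bar y|}]\big)^2\approx e^{-2g(\bar y)}$. We have proved that
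\begin{equation}\label{eq:mid}
g(\bar y)\le\tfrac12g(y)+\tfrac12g(y')+\Delta,\qquad \Delta=C\Lambda(t).
\end{equation}

\medskip
{\bf \# Step 2: $g$ is close to its convex envelope $g^{**}$.} This is a stability argument in the manner of Hyers and Ulam \cite{HU}. The function $h(\theta)=g(\theta y+(1-\theta)y')-\theta g(y)-(1-\theta)g(y')$ vanishes at $0$ and $1$. Let $\theta^*$ be a maximum point in $[0,1]$; by symmetry, assume $\theta^*\le1/2$. By \eqref{eq:mid}, $h(\theta^*)\le\frac12h(2\theta^*)+\Delta$, so $h\le2\Delta$. By induction, Jensen's inequality for $m$ points holds with an error $2(m-1)\Delta$. By Carath\'eodory's theorem, $n+2$ points suffice to compute $g^{**}$. Hence $g\le g^{**}+2(n+1)\Delta$.

\medskip
{\bf \# Step 3: the Legendre transform $g^*$.} Cover $\overline B(0,\vm t)$ by at most $C(1+t)^n$ unit balls with centres $y_i$. For $|p|\le R$, we have $e^{p\cdot X_t}\le e^{2R}\sum_ie^{p\cdot y_i}e^{-R|X_t-y_i|}$, so that $Z_t(p,z_0)\le C(1+t)^ne^{g^*(p)}$. By \eqref{eq:Z}, $g^*(p)\ge tH(p)-C\Lambda(t)$. This also holds for $|p|>R$, where $g^*=+\infty$. Therefore $g^{**}(tq)\le tL(q)+C\Lambda(t)$, and Step 2 concludes the proof.
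\end{proof}

Next, we select paths along which the saturation will be negligible.

\begin{lem}\label{lem:ballot}
There is a constant $K$ with the following property. Let $t\ge0$ and $p\in\partial L(q)$ with $|p|\le R$, and set
\[
D(X)=|X_t-tq|+\max_{0\le s\le t}p\cdot(X_s-sq).
\]
Then $\E^z_t[\one_{D\le K\Lambda(t)}]\ge e^{-tL(q)-C\Lambda(t)}$ for all $z$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:ballot}]
We may assume $t>0$. Note that $|q|\le\vm$, that $H(p)+L(q)=p\cdot q$, and that both terms of $D$ are nonnegative. Let $G(X)=e^{p\cdot(X_t-tq)-D(X)}$. For an integer $j\in[0,t]$, let $\Theta_jX$ be the path made of the increments of $X$ on $[j,t]$, followed by those on $[0,j]$. It has the same endpoint as $X$.

The function $h(s)=p\cdot(X_s-sq)$ is $2R\vm$-Lipschitz, so $\max h\le h(j)+C$ for some integer $j$. Along $\Theta_jX$, the corresponding function takes only values of the form $h(s)-h(j)$ or $h(t)+h(s)-h(j)$. For this $j$, we thus have $D(\Theta_jX)\le(1+R)|X_t-tq|+C$. Consequently,
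\[
e^{-(2R+1)|X_t-tq|}\le C\sum_{0\le j\le t}G(\Theta_jX).
\]
Both $G$ and $G\circ\Theta_j$ belong to $\F_t(C)$, and $\Theta_j$ maps $\E_{(0,j,t)}$ to $\E_{(0,t-j,t)}$. Lemma \ref{lem:cut} gives $\E_t[G\circ\Theta_j]\approx\E^z_t[G]$. Proposition \ref{prop:convex}, with $2R+1$ in place of $R$, then yields
\[
\E^z_t[G]\ge e^{-tL(q)-C_1\Lambda(t)}.
\]
On the other hand, by \eqref{eq:Z},
\[
\E^z_t[G\,\one_{D>K\Lambda(t)}]\le e^{-K\Lambda(t)-tp\cdot q}Z_t(p,z)\le e^{-tL(q)+(C_2-K)\Lambda(t)}.
\]
With $K=C_1+C_2+1$, at least half of $\E^z_t[G]$ comes from the set $\{D\le K\Lambda(t)\}$. On this set $G\le e^{RK\Lambda(t)}$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:lower}
Let $t,p,q,K$ be as in Lemma \ref{lem:ballot}. If $u_0\ge\gamma>0$ on $\overline B(y_0,K\Lambda(t))\times V$, then
\[
u(t,y_0+tq,v)\ge e^{-C\Lambda(t)}\min\big\{1,\gamma e^{-tL(q)}\big\}\qquad\text{for all }v\in V.
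\]
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:lower}]
Let $\delta=e^{-C_3\Lambda(t)}\min\{\gamma,e^{tL(q)}\}$, with $C_3>0$ to be chosen. Since $\gamma\le1$, we have $\delta e^{-sL(q)}\le e^{-C_3\Lambda(t)}$ for $s=0$ and $s=t$, hence for all $s\in[0,t]$.

By comparison, we may assume that $u_0=\delta\one_{\overline B(y_0,K\Lambda(t))}$. Then $u_0(y,v)\le\delta e^{RK\Lambda(t)-p\cdot(y-y_0)}$, so \eqref{eq:FK} and \eqref{eq:Z} give
\[
\rho(s,y)\le\delta\exp\big(C\Lambda(t)+sH(p)-p\cdot(y-y_0)\big),\qquad 0\le s\le t.
\]
Let $x=y_0+tq$. Along any path with $D\le K\Lambda(t)$, we deduce that
\[
\rho(t-s,x-X_s)\le\delta\exp\big(C\Lambda(t)-(t-s)L(q)+p\cdot(X_s-sq)\big)\le e^{(C+K-C_3)\Lambda(t)}\le\frac1{1+t},
\]
provided $C_3$ is large. Such a path also satisfies $u_0(x-X_t,\xi_t)=\delta$. Keeping only these paths in \eqref{eq:FK}, we obtain $u(t,x,v)\ge\delta e^{-r_+}e^{-tL(q)-C\Lambda(t)}$, which is the claim.
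\end{proof}

\subsection{Proof of Theorem \ref{thm:HJ}}

For an $R$-Lipschitz function $\Phi\ge0$ on $\R^n$, let
\[
J_\Phi(t,x)=\min_q\big(\Phi(x-tq)+tL(q)\big).
\]
We use the following consequence of the sum rule for subdifferentials. If $t>0$ and $q$ minimizes $q'\mapsto tL(q')+R|y-tq'|$, then there is $p$ such that
\begin{equation}\label{eq:sum}
p\in\partial L(q),\qquad |p|\le R,\qquad p\cdot(y-tq)=R|y-tq| .
\end{equation}

\medskip
{\bf \# Step 1: upper bound on $u$.} We claim that, for $t>0$,
\begin{equation}\label{eq:upper}
u_0\le e^{-\Phi}\quad\Longrightarrow\quad u(t,x,v)\le e^{-J_\Phi(t,x)+C\Lambda(t)} .
\end{equation}
Given $y$, take $q$ and $p$ as in \eqref{eq:sum}. Then
\[
\Phi(x-y)+p\cdot y-tH(p)=\Phi(x-y)+R|y-tq|+tL(q)\ge J_\Phi(t,x).
\]
Together with \eqref{eq:Z}, this gives
\[
\E^z_t\big[e^{-\Phi(x-X_t)}\one_{|X_t-y|\le1}\big]\le e^{2R-\Phi(x-y)-p\cdot y}Z_t(p,z)\le e^{-J_\Phi(t,x)+C\Lambda(t)} .
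\]
We sum over $C(1+t)^n$ unit balls covering $\overline B(0,\vm t)$, and \eqref{eq:upper} follows from \eqref{eq:FK}.

\medskip
{\bf \# Step 2: lower bound on $u$.} Let $u_0=e^{-\varphi_0(\eps\cdot,\cdot)/\eps}$ and $\Phi(y)=\eps^{-1}\min_v\varphi_0(\eps y,v)$. This function is $R$-Lipschitz, and $u_0\le e^{-\Phi}$. Let $w$ minimize $\varphi_0(\eps y,\cdot)$. Keeping only the paths with one jump in \eqref{eq:FK}, we get
\begin{equation}\label{eq:layer}
u(1,y,v)\ge c\,e^{-\Phi(y)}\big\langle e^{-R|\cdot-w|/\eps}\big\rangle\ge e^{-\Phi(y)-C\Lambda(1/\eps)} .
\end{equation}
Let $t\ge1$, and let $q$ be a minimizer for $J_\Phi(t,x)$. As $\Phi$ is $R$-Lipschitz, $q$ also minimizes $q'\mapsto tL(q')+R|tq-tq'|$. By \eqref{eq:sum}, $L$ has at $q$ a subgradient of norm at most $R$. We apply Proposition \ref{prop:lower} between the times $1$ and $t$, with $y_0=x-(t-1)q$. By \eqref{eq:layer}, we may take $\gamma=\exp(-\Phi(x-tq)-C\Lambda(t+1/\eps))$. Since $|L(q)|\le C$, we find
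\[
u(t,x,v)\ge e^{-C\Lambda(t+1/\eps)}\min\big\{1,e^{-J_\Phi(t,x)}\big\}.
\]
With Step 1 and $u\le1$, this gives $\big|\ln u+\max\{0,J_\Phi\}\big|\le C\Lambda(t+1/\eps)$ for $t\ge1$. This is \eqref{eq:rate}, because $\varphi^0(t,x)=\eps\max\{0,J_\Phi(t/\eps,x/\eps)\}$.

\medskip
{\bf \# Step 3: the limit equation.} Now let $\Phi=\min_v\varphi_0$, so that $\varphi^0=\max\{0,J_\Phi\}$. This function is Lipschitz and equals $\Phi$ at $t=0$. By convexity of $L$, we have $J_\Phi(t,x)\le J_\Phi(t-s,x-sq)+sL(q)$ for all $q$ and $0<s<t$. Let a test function $\psi$ touch $\varphi^0$ from above at a point where $\varphi^0>0$. Then $\partial_t\psi+q\cdot\nabla\psi\le L(q)$ for all $q$, that is, $\partial_t\psi+H(\nabla\psi)\le0$.

Next, let $q$ be a minimizer for $J_\Phi(t,x)$. Then
\[
\varphi^0(t-s,x-sq)+sL(q)\le\max\{sL(q),J_\Phi(t,x)\}\le\varphi^0(t,x).
\]
The last inequality is clear if $L(q)\le0$, and follows from $\Phi\ge0$ otherwise. If $\psi$ touches $\varphi^0$ from below at $(t,x)$, we get $\partial_t\psi+q\cdot\nabla\psi\ge L(q)$, hence $\partial_t\psi+H(\nabla\psi)\ge0$. So $\varphi^0$ is a viscosity solution of \eqref{eq:HJ}, for which uniqueness among Lipschitz functions is classical (see \cite{ES}). This proves (i).

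\medskip
{\bf \# Step 4: optimality.} Let $t=1/\eps$, let $w$ achieve the maximum in $\Lambda(t)$, and take $\varphi_0=H(0)+|v-w|$. Since $\min L=-H(0)$, we have $\varphi^0(1,\cdot)=0$. Moreover $u_0=e^{-tH(0)}g$, where $g(v)=e^{-t|v-w|}$ and $\langle g\rangle=e^{1-\Lambda(t)}$. Splitting \eqref{eq:dyson} at the last jump gives
\[
\E^{(x,v)}_t[g(\xi_t)]\le g(v)+\bar b\,\langle g\rangle\int_0^tZ_s(0,x,v)\,ds .
\]
We average in $(x,v)$, and use the second bound in \eqref{eq:Z} together with $H(0)>0$. This yields $\int_{[0,1]^n}\rho(t,x)\,dx\le Ce^{-\Lambda(t)}$. Hence $u(t,x,v)\le Ce^{-\Lambda(t)}$ at some point, which proves (ii).

\medskip
{\bf \# Step 5: continuous data.} Since $\theta u$ is a subsolution for $\theta\le1$, the map $\varphi_0\mapsto\varphi^\eps$ does not increase uniform distances. The same is true of $\varphi_0\mapsto\varphi^0$. On a compact set, both functions depend only on the values of $\varphi_0$ on a larger compact set, which is independent of $\eps$. There, $\varphi_0$ is a uniform limit of nonnegative Lipschitz functions. Thus (iii) follows from (i) and $\Lambda(t)=o(t)$.\hfill$\square$

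\section{Spreading results}\label{sec:spread}

In this section, $\Sigma_-=\inf\Sigma$ is positive, and constants may also depend on the initial datum.

\subsection{Speed of expansion}

\begin{lem}\label{lem:W}
The set $W$ is a compact convex subset of the interior of $\{L<\infty\}$. The infimum defining $c^*(e)$ is attained, and $c^*(e)=\max_{q\in W}q\cdot e$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:W}]
Let $\psi(v)=\big(\Sigma_-/2+\lambda(\mu(e)-v\cdot e)\big)^{-1}$. Hyperplanes are negligible for $M$, so $\bar b\langle\psi\rangle\le1$ for large $\lambda$. For such $\lambda$, we have $\mathcal L_{\lambda e}\psi\le(\lambda\mu(e)-\Sigma_-/2)\psi$, and therefore
\[
H(\lambda e)\le\lambda\mu(e)-\Sigma_-/2 .
\]
A boundary point $q$ of the convex hull of $V$ satisfies $q\cdot e=\mu(e)$ for some $e$, so $L(q)\ge\Sigma_-/2$. As $L$ is convex and lower semicontinuous, the first claim follows.

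The ratio $H(\lambda e)/\lambda$ tends to $+\infty$ at $0$, and tends to $\mu(e)$ from below at infinity. So it has a minimum point $\lambda$. Then $c^*(e)$ is a subgradient of $s\mapsto H(se)$ at $\lambda$, hence $c^*(e)=q\cdot e$ for some $q\in\partial H(\lambda e)$. This point satisfies $L(q)=\lambda c^*(e)-H(\lambda e)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:front}: position of the front}

By Lemma \ref{lem:W}, $L$ is continuous near $W$, and there is $R$ such that $L$ has a subgradient of norm at most $R$ at each point of $W$.

\medskip
{\bf \# Step 1: ahead of the front.} We may assume $d(t,x)>0$. Let $y\in S$ and $q=(x-y)/t$, so that $q\notin W$. Let $q_0$ minimize $L$. The segment $[q_0,q]$ meets $\partial W$ at a point $q_1$, where $L(q_1)=0$. Take $p\in\partial L(q_1)$ with $|p|\le R$. Then $p\cdot(q_1-q_0)\ge-L(q_0)\ge r_-$ and $|q_1-q_0|\le2\vm$. For every $q'$, it follows that
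\[
R|x-y-tq'|+tL(q')\ge t\big(p\cdot q-H(p)\big)=t\,p\cdot(q-q_1)\ge\frac{r_-}{2\vm}\,t|q-q_1|\ge c\,d(t,x).
\]
Hence $J_\Phi(t,x)\ge c\,d(t,x)$ for $\Phi=R\,\mathrm{dist}(\cdot,S)$. The first estimate follows from \eqref{eq:upper}.

\medskip
{\bf \# Step 2: a first lower bound.} Lemma \ref{lem:doeblin}, with radius $\ell+2$, and \eqref{eq:FK} give
\[
u(s+T,x,v)\ge c\int_{B(x-Tv_*,\ell+2)}\rho(s,x')\,dx'\qquad\text{for all }s\ge0 .
\]
By induction, there is $c_0>0$ such that $u(mT,\cdot,\cdot)\ge c_0^m$ on $B(y+mTv_*,m)\times V$, for all $y\in S$ and $m\ge1$. Indeed, the case $m=1$ follows from the assumption on $u_0$, and at each later step the ball of integration contains a ball of radius $1/2$ on which the previous bound holds. Take $m=\lceil K\Lambda(t)\rceil+1$. Proposition \ref{prop:lower}, applied to each $q\in W$, shows that
\begin{equation}\label{eq:inside}
u(mT+s,\cdot,\cdot)\ge e^{-C\Lambda(t)}\quad\text{on }(y+mTv_*+sW)\times V,\qquad 0\le s\le t .
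\end{equation}

\medskip
{\bf \# Step 3: behind the front.} Let $y\in S$ and $d>0$ be such that $B(x-y,d)\subset tW$. It suffices to show that $1-u(t,x,v)\le e^{C\Lambda(t)-cd}$. This is trivial if $d\le4\vm mT$, so we assume the contrary.

Let $\sigma=d/(4\vm)$ and $s=t-mT-\sigma$. Since $d\le\vm t$, we have $mT<\sigma\le t/4$, and $s>0$. By convexity, $tW\subset sW+\overline B(0,d/2)$. Comparing support functions, we get $B(x-y,d/2)\subset sW$. As $\vm\sigma+mT|v_*|<d/2$, the bound \eqref{eq:inside} holds at time $t-\sigma$ on $\overline B(x,\vm\sigma)\times V$.

The solution of $\zeta'=r_-\zeta(1-\zeta)$ with $\zeta(0)=e^{-C\Lambda(t)}$ is a subsolution of \eqref{eq:u}. By comparison in a cone, $1-u(t,x,v)\le1-\zeta(\sigma)\le e^{C\Lambda(t)-r_-\sigma}$.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:delay}: lag of the front}

{\bf \# First case: the logarithmic lag.} Let $\lambda$ attain $c^*(e)$, and let $p=\lambda e$. Set
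\[
a(v)=1+H(p)-v\cdot p\ge0,\qquad \chi(s)=\langle e^{-sa}\rangle .
\]
By \eqref{eq:HBGK} and monotone convergence, the measure $\nu=(1+r)\chi(s)\,ds$ on $\R_+$ has mass at most $1$. Since $\chi$ decreases, $\chi(s)\le1/s$.

Consider the measure $\mathbf Q_t[F]=\int_V\E^v_t[Fe^{p\cdot X_t-tH(p)}]M(v)\,dv$. By \eqref{eq:Z}, its mass is bounded uniformly in $t$. A path with runs $(\tau_j,v_j)_{0\le j\le N}$, where $\sum\tau_j=t$, has weight $(1+r)^N\prod_je^{-\tau_ja(v_j)}M(v_j)$. In particular, the velocities are independent given the durations. We claim that, for every interval $I$ of length $1$ and $t\ge1$,
\begin{equation}\label{eq:anti}
\mathbf Q_t(X_t\cdot e\in I)\le Ct^{-1/8}.
\end{equation}

Let $m=\lceil t^{1/4}\rceil$. A path with $N$ jumps has a run of duration at least $t/(N+1)$. These paths thus have mass at most $(N+1)\chi(t/(N+1))\le(N+1)^2/t$, and $\mathbf Q_t(N<m)\le m^3/t\le Ct^{-1/4}$.

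On $\{N\ge m\}$, integrating out the later runs shows that the distribution of $(\tau_0,\dots,\tau_{m-1})$ is at most $C\nu^{\otimes m}$. By Chebyshev's inequality, outside a set of mass $C/m$, at least $\nu([1,2])m/2$ of these durations lie in $[1,2]$. For such a run, the conditional density of $v_j$ is at most $CM$. Hence there is a fixed $\eta>0$ such that $\tau_jv_j\cdot e$ falls in any interval of length $\eta$ with conditional probability at most $1/2$. The Kolmogorov-Rogozin inequality \cite{Ro} states that a sum of independent real variables, $m'$ of which have this property, falls in $I$ with probability at most $C_\eta/\sqrt{m'}$. This proves \eqref{eq:anti}.

If $R\ge\lambda+1$, then \eqref{eq:FK} and \eqref{eq:anti} give
\[
\rho(t,x)\le Ae^{-\lambda(x\cdot e-c^*(e)t)}\,\mathbf Q_t\big[e^{-|(x-X_t)\cdot e|}\big]\le Ct^{-1/8}e^{-\lambda(x\cdot e-c^*(e)t)},
\]
and (i) follows.

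\medskip
{\bf \# Second case: the algebraic lag.} We have $1-|v|^2\le2(1-v\cdot e)$ on $V$, and $sy+(2y)^{-\beta/(1-\beta)}\ge cs^\beta$ for all $s,y>0$. Hence
\begin{equation}\label{eq:stretched}
\big\langle e^{-s(1-v\cdot e)}\big\rangle\le Ce^{-cs^\beta}.
\end{equation}
As $|v-e|\ge1-v\cdot e$, this gives $\Lambda(t)\ge ct^\beta$. Conversely, for $w\in V$ and $\delta\le1$, the ball $B(w,\delta)$ contains a ball of radius $\delta/4$ on which $1-|v|\ge\delta/4$. Taking $\delta=t^{\beta-1}$, we get $\Lambda(t)\le Ct^\beta$ for $t\ge1$.

Let $l_j=\langle(1-v\cdot e)^{-j}\rangle$, and suppose that $r$ is so large that $\kappa=l_2/((1+r)l_1^2)<1$. This is the fourth case in \cite[Section 3.1]{BC}. Set $\lambda=(1+r)l_1$, $a(v)=\lambda(1-v\cdot e)$ and $\chi(s)=\langle e^{-sa}\rangle$. Then
\[
(1+r)\int_0^\infty\chi(s)\,ds=1,\qquad (1+r)\int_0^\infty s\chi(s)\,ds=\kappa,\qquad \chi(s)\le Ce^{-c_0s^\beta}
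\]
for some $c_0>0$, by \eqref{eq:stretched}.

Let us check that $c^*(e)=1-1/\lambda$. For $0<\theta<1$, Jensen's inequality for the probability density $(1+r)M/a$ gives
\[
\Big\langle\frac{1+r}{1-\theta+\theta a}\Big\rangle\ge\frac1{\theta+(1-\theta)\kappa}>1,
\]
so $H(\theta\lambda e)\ge\theta(\lambda-1)$ by \eqref{eq:HBGK}. For $\theta\ge1$, the same formula gives $H(\theta\lambda e)=\theta\lambda-1\ge\theta(\lambda-1)$, with equality at $\theta=1$.

Fix $\eta>0$ such that $(1+\eta)\kappa<1$. For large $t$, let $\theta=c_1t^{\beta-1}\le1$, where $c_1$ is so small that $(1+\eta)\theta s\le c_0s^\beta/2$ for all $s\le2t$. Set
\[
p=(1+\theta)\lambda e,\qquad h=(1+\theta)(\lambda-1)-\eta\theta,\qquad Y(s)=e^{-hs}\langle Z_s(p,\cdot)\rangle .
\]
Splitting at the first jump gives the renewal equation
\[
Y=\zeta+(1+r)\,\zeta*Y,\qquad \zeta(s)=\big\langle e^{s(v\cdot p-1-h)}\big\rangle=e^{(1+\eta)\theta s}\chi\big((1+\theta)s\big).
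\]
By the choice of $c_1$, we have $\zeta\le C$ on $[0,t]$, and $\theta^{-1}(e^{(1+\eta)\theta s}-1)\chi(s)\le Cse^{-c_0s^\beta/2}$ on $[0,2t]$. By dominated convergence, as $t\to\infty$,
\[
(1+r)\int_0^t\zeta\le\frac{1+r}{1+\theta}\int_0^{2t}e^{(1+\eta)\theta s}\chi(s)\,ds=\frac{1+\theta\big((1+\eta)\kappa+o(1)\big)}{1+\theta}\le1-c\,\theta .
\]
The renewal equation now gives $\sup_{[0,t]}Y\le C/\theta$. If $R\ge2\lambda$, then $u_0\le Ae^{-p\cdot x}$, and \eqref{eq:FK} yields
\[
\rho(t,x)\le Ae^{-p\cdot x+ht}\,Y(t)\le Ct^{1-\beta}\exp\big(-(1+\theta)\lambda(x\cdot e-c^*(e)t)-\eta c_1t^\beta\big).
\]
This proves (ii).\hfill$\square$

\end{document}
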